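\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}

\begin{document}
\pagestyle{plain}
\title{The integral homology of free loop spaces of complex flag manifolds}
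\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the integral homology of the free loop space of an arbitrary partial flag manifold of $\mC^n$ into at most $n$ summands, each of which is the Borel--Moore homology of an explicit finite-dimensional manifold tensored with a polynomial ring. The decomposition also holds in complex bordism. As a consequence, the torsion has bounded exponent and involves no prime larger than $n$, and the Betti numbers are given by a closed formula.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}
The free loop space $\cL X$ of a closed manifold $X$ has been studied since the work of Morse on closed geodesics. Gromoll and Meyer \cite{GM} showed that a simply connected $X$ has infinitely many closed geodesics whenever the Betti numbers of $\cL X$ are unbounded, and Vigu\'e-Poirrier and Sullivan \cite{VS} decided when this happens over $\mathbb Q$. The same homology groups carry the string topology operations of Chas and Sullivan \cite{CS}. Estimates for their growth are available in great generality, but the groups themselves are known for only a few families of manifolds.

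The main such family consists of the compact symmetric spaces. Building on the cycles of Bott and Samelson \cite{BS}, Ziller \cite{Zi} wrote the mod $2$ homology of $\cL X$ as a direct sum of shifted homology groups of the manifolds of closed geodesics. For complex Grassmannians this holds over the integers, see Wang \cite{Wa}. For the projective spaces over $\mC$, $\mathbb H$ and $\mathbb O$, B\"okstedt and Ottosen \cite{BO} refined it to a stable splitting.

Much less is known for homogeneous spaces which are not symmetric. McCleary and Ziller \cite{MZ} settled the question of unbounded Betti numbers. The problem of computing the integral (co)homology for flag manifolds was taken up by Burfitt \cite{Bu} and by Burfitt and Grbi\'c \cite{BG1}, \cite{BG2}. They determined the differentials in the Leray--Serre spectral sequence for the complete flag manifold of $\mC^n$, and evaluated this spectral sequence for $n=3$ and $n=4$ with the help of Gr\"obner bases. We know of no description of the integral homology for general $n$ in the literature.

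Here we give such a description for all complete and partial flag manifolds
$$X=U(n)/(U(d_1)\times\cdots\times U(d_s)),\qquad d_1+\cdots+d_s=n .$$
A point $x\in X$ is an orthogonal decomposition $\mC^n=x_1\oplus\cdots\oplus x_s$ with $\dim x_j=d_j$. Let $\Gr_m$ be the Grassmannian of $m$-planes in $\mC^n$ and consider the open submanifold
$$Y_m=\{(x,W)\in X\times\Gr_m\mid W\cap x_j=0\text{ for all }j\}.$$
It is non-empty exactly for $0\le m\le r:=n-\max_jd_j$, and $Y_0=X$. Its Borel--Moore homology $H^{\BM}_*(Y_m)$ is the reduced homology of the one-point compactification $Y_m^+$. The based loop group $\Omega U(n)$ acts pointwise on $\cL X$. Hence $H_*(\cL X)$ is a module over the Pontryagin ring $H_*(\Omega U(n))=\mZ[\beta_0^{\pm1},\beta_1,\ldots,\beta_{n-1}]$, where $\beta_i$ has degree $2i$.

\begin{THEOREM}\label{mainA}
There are stable maps $\sigma_m\colon Y_m^+\to\cL X_+$ such that
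$$\bigoplus_{m=0}^{r}\ \mZ[\beta_{n-m},\ldots,\beta_{n-1}]\otimes H^{\BM}_*(Y_m;\mZ)\longrightarrow H_*(\cL X;\mZ),\qquad f\otimes y\mapsto f\cdot\sigma_{m*}(y),$$
is an isomorphism. More generally, for every $MU$-module spectrum $\mathcal E$,
$$\mathcal E_*(\cL X)\cong\bigoplus_{m=0}^{r}\ \mZ[\beta_{n-m},\ldots,\beta_{n-1}]\otimes\widetilde{\mathcal E}_*(Y_m^+).$$
\end{THEOREM}

To state the numerical consequences, write ${k\brack l}$ for the Gaussian binomial coefficient counting $l$-planes in $\mathbb F_q^k$, and put
$$\nu=\sum_{j=1}^sd_j^2,\qquad T_k(q)=\sum_{l=0}^k(-1)^{k-l}q^{\binom{k-l}{2}}{k\brack l}\prod_{j=1}^s{l\brack d_j}.$$
The polynomial $T_k(q)$ counts the $s$-tuples of subspaces of dimensions $d_1,\ldots,d_s$ which span $\mathbb F_q^k$.

\begin{THEOREM}\label{mainB}
The torsion subgroup of $H_*(\cL X;\mZ)$ is annihilated by a power of $n!$ which does not depend on the degree. The Betti numbers are given by
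$$\sum_{i\ge0}\operatorname{rk}H_i(\cL X)\,t^i=\sum_{k=n-r}^{n}t^{\nu-k^2}\,T_k(t^2)\prod_{i=k}^{n-1}\frac{1+t^{2i+1}}{1-t^{2i}}.$$
\end{THEOREM}

Theorem~\ref{mainA} is an answer of the same kind as Ziller's, since it expresses the homology of $\cL X$ through that of finite-dimensional manifolds. Only $r+1$ manifolds are needed. We compute their homology after inverting $n!$, and integrally in examples. We do not have a closed formula for the $p$-torsion in the homology of a general $Y_m$ when $p\le n$, and we do not treat products.

The manifolds $Y_m$ are close relatives of the varieties of spanning configurations of Pawlowski and Rhoades \cite{PR}, \cite{Rh}, because the images of the $x_j$ span $\mC^n/W$. For complete flags $T_k(1)$ is the number of ordered partitions of an $n$-element set into $k$ blocks. These numbers also govern the differential forms on the coinvariant algebra, as shown by Rhoades and Wilson \cite{RW}; those forms make up a finite-dimensional part of the rational cohomology of $\cL X$.

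Our proof uses no Morse theory on $\cL X$. It rests on two observations. First, the equivariant homology of the based loop space $\Omega X$ is, up to completion, the symmetric algebra of a module $N$, and Hermite reciprocity splits every symmetric power of $N$ into exterior powers. Second, these exterior powers are realised by a compact space of circles in $\Omega X$, and this space splits stably. The form of Hermite reciprocity we need is the Wronskian isomorphism, which is valid over any ring, see \cite{AFPRW}, \cite{RS}, \cite{MW}. The stable splitting is in the tradition of Snaith \cite{Sn} and Miller \cite{Mi}, and it is constructed with a variant of the transfers of Becker--Gottlieb \cite{BeG} and Dold \cite{Do}.

\subsection*{Overview of the paper}
Section~\ref{secprelim} fixes notation and recalls the equivariant homology of $\Omega U(n)$. The module $N$ is introduced in Section~\ref{seckoszul}, which is purely algebraic. In Section~\ref{secbased} we relate its symmetric powers to $\Omega X$ and its exterior powers to Grassmannians. The stable splitting is the subject of Section~\ref{seccircles}. Theorems~\ref{mainA} and~\ref{mainB} are proved in Section~\ref{secmain}, and Section~\ref{secex} contains examples.

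\section{Equivariant homology of loop groups}\label{secprelim}
Homology has integer coefficients unless we say otherwise.

\subsection{Flag manifolds}
Fix an orthogonal decomposition $V=\mC^n=V_1\oplus\cdots\oplus V_s$ with $\dim V_j=d_j\ge1$. Let $G=U(V)$ and $K=\prod_jU(V_j)$, so that $X=G/K$, with base point $o$. The orthogonal projection onto a subspace $W\subseteq V$ is denoted by $P_W$. Set
$$Z_m=\{W\in\Gr_m\mid W\cap V_j\neq0\text{ for some }j\},\quad \Gr_m^\circ=\Gr_m\setminus Z_m,\quad Q_m=\Gr_m/Z_m .$$
Thus $Q_0=S^0$, and $Q_m$ is a point for $m>r$. The inclusion of the invariant closed subvariety $Z_m$ is a $K$-cofibration, since semialgebraic $K$-pairs are $K$-CW pairs \cite{PS}. We have
\begin{equation}\label{induce}
\cL X=G\times_K\Omega X,\qquad Y_m=G\times_K\Gr_m^\circ,\qquad Y_m^+=G_+\wedge_KQ_m .
\end{equation}
It therefore suffices to decompose $\Omega X$ in a $K$-equivariant way.

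\subsection{Equivariant homology}
Let $\cD=\operatorname{Fun}(BK,D(\mZ))$ be the derived $\infty$-category of complexes of abelian groups with a homotopy coherent action of $K$. Sums, products, cofibres and tensor products are computed on the underlying complexes. The unit object is denoted by $\one$. A $K$-space $Y$ has a chain complex $C(Y)\in\cD$, and we write $\widetilde C$ for reduced chains of pointed spaces. For $M\in\cD$ put
$$\cH_i(M)=\Hom_{\cD}(\one[i],M),\qquad\text{and let}\qquad\cH(Y)=\cH(C(Y)).$$
These are graded modules over $S=\cH(\one)=H^{-*}(BK)$. This ring is the polynomial ring over $\mZ$ on the $n$ Chern classes $c_i(V_j)$, which have negative degrees in our convention. Let $I\subset S$ be the ideal they generate. For a graded $S$-module $M$ let $\widehat M=\varprojlim M/I^aM$. Here and below, limits and products of graded modules are taken degreewise.

\begin{lemma}\label{completion}
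\begin{enumerate}[(i)]
\item An $S$-linear map $\widehat M\to\widehat{M'}$ is determined by its values on $M$.
\item Let $M=\bigoplus_\alpha M_\alpha$, where $M_\alpha$ is generated by finitely many elements of degree at least $g_\alpha$. Suppose that only finitely many $g_\alpha$ lie below any given bound. Then $\widehat M=\prod_\alpha M_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $I$ is finitely generated, $\widehat M=M+I^a\widehat M$ for all $a$. Together with $\bigcap_aI^a\widehat{M'}=0$ this gives (i). The degree $i$ part of $M_\alpha/I^aM_\alpha$ vanishes if $g_\alpha\geq i+2an$, and for fixed $\alpha$ and large $a$ it is the degree $i$ part of $M_\alpha$. This gives (ii).
\end{proof}

\begin{lemma}\label{basics}
\begin{enumerate}[(i)]
\item The functor $\cH$ preserves products and turns cofibre sequences into long exact sequences. If $\cH(M)=0$, then $M=0$.
\item Suppose that the homology of $M\in\cD$ is free, bounded below and concentrated in even degrees. Then every homology class lifts to $\cH(M)$, and $\cH(M)$ is the completion of the free $S$-module on any lifts of a homogeneous basis.
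\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is compact and connected, $C(K)$ is built from shifts of $\one$ by finitely many cofibre sequences. So $\cH(M)=0$ implies $H_i(M)=\Hom_\cD(C(K)[i],M)=0$. The rest of (i) is formal. In (ii) the obstructions to lifting lie in odd cohomology groups of $BK$, which vanish. Lifts of a basis give an equivalence between $M$ and $\bigoplus_i\one[i]\otimes H_i(M)=\prod_i\one[i]\otimes H_i(M)$, and the claim follows.
\end{proof}

For a closed oriented $K$-manifold $Y$, Poincar\'e duality reads $\cH_i(Y)=H_K^{\dim Y-i}(Y)$. If the homology of $Y$ is free and even, then also $\cH(Y)=\Hom_S(H_K^*(Y),S)$. In the same way
\begin{equation}\label{duality}
M_m:=\cH(\widetilde C(Q_m))\qquad\text{satisfies}\qquad(M_m)_i=H_K^{2m(n-m)-i}(\Gr^\circ_m),
\end{equation}
and the map $\cH(\Gr_m)\to M_m$ corresponds to restriction to the open subset $\Gr_m^\circ$.

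\subsection{Bott's generators}
For a complex vector bundle $\mathcal V$ of rank $a$ put $\chi_{\mathcal V}(z)=\sum_ic_i(\mathcal V)z^{a-i}$. We abbreviate $\chi_j=\chi_{V_j}\in S[z]$ and $\chi=\chi_1\cdots\chi_s$. Then $H_K^*(\mP(V))=S[z]/(\chi)$, where $z$ is the hyperplane class, and so
$$D:=\cH(\mP(V))=\Hom_S(S[z]/(\chi),S),\qquad E_j:=\cH(\mP(V_j))=\Hom_S(S[z]/(\chi_j),S).$$
We regard the elements of both modules as functionals on $S[z]$, so that each $E_j$ is a direct summand of $D$. Put $E=\bigoplus_jE_j$. Let $b_0,\ldots,b_{n-1}$ be the basis of $D$ dual to $1,z,\ldots,z^{n-1}$; then $b_i$ has degree $2i$. We give each $E_j$ the basis dual to $1,\ldots,z^{d_j-1}$, and call the union of these bases the \emph{standard basis} of $E$.

For a subspace $W\subseteq V$ consider the loop
$$\lambda_W\in\Omega G,\qquad\lambda_W(\zeta)=\zeta P_W+(1-P_W)\quad(\zeta\in S^1).$$
Let $\beta_i$ be the image of $[\mP^i]$ under $\lambda\colon\mP(V)\to\Omega G$. By Bott's theorem \cite{Bo},
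$$H_*(\Omega G)=\mZ[\beta_0^{\pm1},\beta_1,\ldots,\beta_{n-1}].$$
The map $\lambda$ is equivariant for the conjugation action on $\Omega G$, the class $\lambda_*b_i$ lifts $\beta_i$, and $\Omega G$ is equivariantly homotopy commutative. Lemma~\ref{basics}(ii) therefore gives the following well-known description; see \cite{YZ} for general groups.

\begin{prop}\label{bott}
Let $A=\Sym_S(D)=S[b_0,\ldots,b_{n-1}]$. Then $\cH(\Omega G)$ is the completion of $A[b_0^{-1}]$. Likewise $\cH(\Omega K)$ is the completion of the ring obtained from $\Sym_S(E)$ by inverting the $s$ standard basis vectors of degree $0$. The map $\cH(\Omega K)\to\cH(\Omega G)$ extends the natural map $E\to D$, and the augmentation $\cH(\Omega K)\to S$ sends $\varphi\in E$ to $\varphi(1)$.
\end{prop}

\section{A Koszul complex}\label{seckoszul}
\subsection{The complex}
\begin{definition}
Let $N=D/(E_1+\cdots+E_s)$ be the cokernel of $E\to D$.
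\end{definition}

The standard basis of $E$ gives $n$ linear forms in $A$. Their Koszul complex is the direct sum over $e\geq0$ of the complexes of free $S$-modules
\begin{equation}\label{strand}
0\to\Lambda^eE\to\Lambda^{e-1}E\otimes D\to\cdots\to E\otimes\Sym^{e-1}D\to\Sym^eD .
\end{equation}

\begin{lemma}\label{regular}
\begin{enumerate}[(i)]
\item The complex \eqref{strand} is a resolution of $\Sym^eN$, and $\Sym^eN$ is torsion-free over $\mZ$.
\item At every geometric point of the support of $\Lambda^mN$, the polynomial $\chi$ has at most $n-m$ distinct roots.
\end{enumerate}
\end{lemma}
\begin{proof}
Over an algebraically closed field, a point of $\operatorname{Spec}A$ consists of monic polynomials $\chi_j$ of degrees $d_j$ and a polynomial $g$ of degree less than $n$. The linear forms vanish at this point if and only if every $\chi_j$ divides $g$. The tuples $(\chi_j)$ for which $\chi$ has exactly $k$ distinct roots form a set of dimension at most $k$. For each of them the possible $g$ form a vector space of dimension at most $n-k$. This space is dual to the fibre of $N$, which proves (ii).

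It also follows that our $n$ forms cut out a set of dimension at most $n$ in an affine space of dimension $2n$. Hence \eqref{strand} has no higher homology after tensoring over $\mZ$ with any field. In each degree it is a finite complex of finitely generated free abelian groups, so (i) follows.
\end{proof}

\subsection{Hermite reciprocity}
Write $\Delta_e=\prod_{i<j}(z_j-z_i)\in\mZ[z_1,\ldots,z_e]$.

\begin{theorem}[Splitting of symmetric powers]\label{hermite}
For $e\geq1$ there are isomorphisms of ungraded $S$-modules
$$\Sym^eN\ \cong\ \Lambda^e(N\oplus S^{e-1})\ \cong\ \bigoplus_{m=1}^e(\Lambda^mN)^{\oplus\binom{e-1}{m-1}} .$$
\end{theorem}
\begin{proof}
Let $S[z]_{<a}$ be the module of polynomials of degree less than $a$, and let $D'$ be the dual of $S[z]_{<n+e-1}$. Since $S[z]_{<n+e-1}=S[z]_{<n}\oplus\chi S[z]_{<e-1}$, restriction of functionals makes $D$ a summand of $D'$ with complement $S^{e-1}$. The submodule $E_j$ is the annihilator of the multiples of $\chi_j$, both in $D'$ and in $D=\Hom_S(S[z]_{<n},S)$.

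The module $\Sym^eD$ is dual to the module $\mathcal S$ of symmetric polynomials in $z_1,\ldots,z_e$ of degree less than $n$ in each variable. The module $\Lambda^eD'$ is dual to the module $\mathcal A$ of antisymmetric polynomials of degree less than $n+e-1$ in each variable. Multiplication by $\Delta_e$ is an isomorphism $\mathcal S\to\mathcal A$, as it takes the basis of Schur polynomials to the basis of alternants. Its dual is the Wronskian isomorphism $\Lambda^eD'\to\Sym^eD$.

Let $\mathcal S_j\subseteq\mathcal S$ and $\mathcal A_j\subseteq\mathcal A$ consist of the multiples of $\chi_j(z_1)\cdots\chi_j(z_e)$. The argument just given, with $n-d_j$ in place of $n$, shows that $\Delta_e\mathcal S_j=\mathcal A_j$. Restriction of functionals to $\mathcal S_j$ is the natural map $\Sym^eD\to\Sym^e(D/E_j)$, and restriction to $\mathcal A_j$ is the natural map $\Lambda^eD'\to\Lambda^e(D'/E_j)$. Comparing kernels, we see that the Wronskian isomorphism carries $E_j\wedge\Lambda^{e-1}D'$ onto $E_j\cdot\Sym^{e-1}D$. Dividing by these submodules for all $j$ at once gives the first isomorphism, because $D'/\sum_jE_j\cong N\oplus S^{e-1}$. The second one is the expansion of an exterior power of a direct sum.
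\end{proof}

\begin{remark}
The ring $H^*(X)=S/(c_1(V),\ldots,c_n(V))$ is a complete intersection, and residue pairings identify $E\to D$ with its Jacobian matrix. The complexes \eqref{strand}, tensored with $H^*(X)$, are thus the ones which compute the Hochschild cohomology of $H^*(X)$ from the resolution of the diagonal due to Tate \cite{Ta} and Wolffhardt \cite{Wo}. Theorem~\ref{hermite} splits this Hochschild cohomology into copies of the groups $\operatorname{Tor}^S_*(\Lambda^mN,H^*(X))$. We do not use any comparison between Hochschild cohomology and loop spaces.
\end{remark}

\subsection{Toeplitz determinants}
We shall need a version of Theorem~\ref{hermite} in which the summands are embedded by multiplication. Define $\iota_m\colon\Lambda^mD\to\Sym^mD$ by
\begin{equation}\label{iota}
\langle\iota_m(\varphi_1\wedge\cdots\wedge\varphi_m),f\rangle=(\varphi_1\otimes\cdots\otimes\varphi_m)(\Delta_mf)
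\end{equation}
for symmetric polynomials $f$ in $z_1,\ldots,z_m$. For $0\le m\le n$ let $\mathcal B_m$ be the set of monomials in the $m$ variables $b_{n-m},\ldots,b_{n-1}$. The number of factors of a monomial is called its \emph{length}. For $1\le m\le e$ there are $\binom{e-1}{m-1}$ monomials of length $e-m$ in $\mathcal B_m$.

\begin{lemma}\label{span}
For $e\geq1$ the $S$-module $\Sym^eD$ is spanned by the elements $b\,\iota_m(\omega)$, where $1\le m\le\min(e,n)$, $\omega\in\Lambda^mD$, and $b\in\mathcal B_m$ has length $e-m$.
\end{lemma}
\begin{proof}
By the graded Nakayama lemma we may work modulo $I$, so that $\chi=z^n$. Expanding $\Delta_m$ gives
$$\iota_m(b_{a_1}\wedge\cdots\wedge b_{a_m})=\det(b_{a_i-j+1})_{1\le i,j\le m}\qquad(0\le a_1<\cdots<a_m<n),$$
where $b_a=0$ for $a<0$. Assign to a monomial the sum of the squares of its indices. By the rearrangement inequality, this sum is strictly smaller for the diagonal term of the determinant than for every other non-zero term.

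Now consider a monomial $b_{\mu_1}\cdots b_{\mu_e}$ with $\mu_1\le\cdots\le\mu_e<n$. Let $m\geq1$ be maximal with $\mu_m+m\le n$. If $m<e$, then $\mu_{m+1}\geq n-m$. Thus $b=b_{\mu_{m+1}}\cdots b_{\mu_e}$ lies in $\mathcal B_m$. With $a_i=\mu_i+i-1$, the element $b\,\iota_m(b_{a_1}\wedge\cdots\wedge b_{a_m})$ is the given monomial plus a combination of monomials with a larger sum of squares. Descending induction finishes the proof.
\end{proof}

\section{Based loops and Grassmannians}\label{secbased}
\subsection{The based loop space}
Put
$$R=A/(\varphi-\varphi(1)\mid\varphi\in E_1+\cdots+E_s),$$
and let $R_{\le e}$ be the image of $\bigoplus_{i\le e}\Sym^iD$. The assignment $\varphi\mapsto\varphi-\varphi(1)$ for $\varphi\in D$ defines an automorphism of the graded $S$-algebra $A$. It preserves the filtration by length and is the identity on the associated graded algebra. Hence $R\cong\Sym N$, and the natural map from $\Sym^eD$ induces
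\begin{equation}\label{grR}
R_{\le e}/R_{\le e-1}=\Sym^eN .
\end{equation}

\begin{prop}\label{based}
The map $\Omega G\to\Omega X$ induces an isomorphism $\widehat R\cong\cH(\Omega X)$ of $A$-modules. The map $R\to\widehat R$ is injective.
\end{prop}
\begin{proof}
For a $\Sym_S(E)$-algebra $A'$, let $\Kos(A')$ be the Koszul complex of the elements $\varphi-\varphi(1)$, where $\varphi$ runs through the standard basis of $E$.

We first show that $\Kos(A)^\wedge$ is a resolution of $\widehat R$. The automorphism above identifies $\Kos(A)$ with the sum of the complexes \eqref{strand}. Since $E_1$ is a summand of $D$, this sum is homotopy equivalent over $S$ to the Koszul complex of $E_2\oplus\cdots\oplus E_s$ on $\Sym(D/E_1)$. By Lemma~\ref{regular}, the latter is a direct sum of finite free resolutions of the modules $\Sym^eN$. As $D/E_1$ has a basis in degrees at least $2$, the $e$-th resolution is generated in degrees at least $2(e-n)$. By Lemma~\ref{completion}(ii), completion replaces the direct sum by the product. This proves the claim, and shows that $\widehat R\cong\prod_e\Sym^eN$ contains $R$.

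Modulo $I$, one of the elements $\varphi-\varphi(1)$ equals $b_0-1$. Hence $b_0$ acts invertibly on the homology of $\Kos(A)/I^a$ for every $a$, and $\Kos(A)\to\Kos(A[b_0^{-1}])$ is a quasi-isomorphism modulo $I^a$. Passing to the limit of these towers of surjections, we find that $\Kos(A[b_0^{-1}])^\wedge=\Kos(\cH(\Omega G))$ is a resolution of $\widehat R$ as well.

Now consider the algebra objects $\mathfrak a=C(\Omega G)$ and $\mathfrak b=C(\Omega K)$ of $\cD$. The map $\Omega G\to\Omega X$ is a surjective, $K$-equivariant principal fibration with group $\Omega K$. Therefore $C(\Omega X)\simeq\mathfrak a\otimes_{\mathfrak b}\one$. By Proposition~\ref{bott}, the complex $F_\bullet=\Kos(\cH(\Omega K))$ is the completion of an $S$-split resolution of $S$. So it is a resolution of $S$ by finite free $\cH(\mathfrak b)$-modules. Starting with $\mathfrak m_0=\one$, we obtain fibre sequences of $\mathfrak b$-modules
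$$\mathfrak m_{i+1}\to\mathfrak f_i\to\mathfrak m_i ,$$
where $\mathfrak f_i$ is finite free and the second map realises the surjection of $F_i$ onto the $i$-th syzygy. Then $\cH(\mathfrak m_{n+1})=0$, and so $\mathfrak m_{n+1}=0$. Apply $\mathfrak a\otimes_{\mathfrak b}-$ to these sequences. The complex $F'_\bullet=\cH(\mathfrak a\otimes_{\mathfrak b}\mathfrak f_\bullet)$ is $\Kos(\cH(\Omega G))$, which has no higher homology. Descending induction on $i$ now gives $\cH(\mathfrak a\otimes_{\mathfrak b}\mathfrak m_i)=\operatorname{coker}(F'_{i+1}\to F'_i)$. The case $i=0$ is the assertion.
\end{proof}

\subsection{Grassmannians}
\begin{lemma}\label{kappa}
There is a surjection $\kappa\colon\Lambda^mD\to\cH(\Gr_m)$ of $S$-modules such that
\begin{enumerate}[(i)]
\item $\lambda_*\kappa(\omega)=\iota_m(\omega)$ in $\cH(\Omega G)$ for all $\omega$;
\item $\kappa(E_j\wedge\Lambda^{m-1}D)$ lies in the image of $\cH(Z_m)$ for all $j$.
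\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\colon\mathcal F\to\mP(V)^m$ be the inclusion of the manifold of pairwise orthogonal lines $(\ell_1,\ldots,\ell_m)$, and let $\pi\colon\mathcal F\to\Gr_m$ take their sum. The orthogonal projections $\ell_a\to\ell_{a'}$ for $a<a'$ form a section of $\bigoplus_{a<a'}\Hom(\ell_a,\ell_{a'})$ which vanishes transversally along $\mathcal F$. For a suitable orientation of $\mathcal F$, the endomorphism $i_*i^!$ of $\cH(\mP(V)^m)=D^{\otimes m}$ is therefore the cap product with $\Delta_m$.

Put $\kappa=\pi_*i^!$. The ring $H_K^*(\Gr_m)$ is spanned over $S$ by the symmetric polynomials $f$ in the Chern roots of the dual tautological bundle, and $\langle\kappa(\varphi),f\rangle=\varphi(\Delta_mf)$ for $\varphi\in D^{\otimes m}$. Hence $\kappa$ factors through $\Lambda^mD$. It is onto, since $i^*$ is onto in equivariant cohomology and $\pi$ is a flag bundle. For orthogonal lines we have $\lambda_{\ell_1+\cdots+\ell_m}=\lambda_{\ell_1}\cdots\lambda_{\ell_m}$. So $\lambda_*\kappa(\varphi)$ is the image of $i_*i^!\varphi$ in $\Sym^mD$, which gives (i) by \eqref{iota}.

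The projection of $\mathcal F$ to the first factor is a submersion, so $\mathcal F$ is transverse to $\mP(V_j)\times\mP(V)^{m-1}$. Thus for $\varphi\in E_j\otimes D^{\otimes(m-1)}$ the class $i^!\varphi$ comes from the set of tuples with $\ell_1\subseteq V_j$. The map $\pi$ sends this set into $Z_m$, and (ii) follows.
\end{proof}

The next proof uses the method of equivariantly perfect stratifications due to Atiyah and Bott \cite{AB}.

\begin{lemma}\label{kirwan}
The map $\cH(\Gr_m)\to M_m$ is surjective. Consequently $\kappa$ induces a surjection $\bar\kappa\colon\Lambda^mN\to M_m$.
\end{lemma}
\begin{proof}
Stratify $\Gr_m$ by the numbers $a_j=\dim(W\cap V_j)$. The strata with $\sum_ja_j\le c$ form an open set $O_c$, those with $\sum_ja_j=c$ are closed in $O_c$, and $O_0=\Gr_m^\circ$. Each stratum is smooth, being open in a Grassmann bundle over a product of Grassmannians.

Fix a stratum $\Sigma$ with $c>0$ and subspaces $W_j\subseteq V_j$ of dimensions $a_j$. Then $\Sigma=K\times_{K'}\Gamma$, where $K'$ is the stabiliser of the $W_j$ and $\Gamma$ is the set of all $W\in\Gr_m$ with $W\cap V_j=W_j$ for all $j$. Let $S^1\subset K'$ be the central circle which acts by scalars on $W^\flat=\bigoplus_jW_j$ and trivially on its orthogonal complement. It fixes $\Gamma$ pointwise. For $W\in\Gamma$, write $W$ as an orthogonal sum $W^\flat\oplus W^\circ$. Then
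$$T_W\Gr_m=\Hom(W^\flat,W^\perp)\oplus\Hom(W^\circ,W^\perp).$$
The circle has weight $-1$ on the first summand, and the second summand is $T_W\Gamma$. So it has weight $-1$ on the whole normal bundle of $\Sigma$.

The multiplication $S^1\times K'\to K'$ induces a split injective ring homomorphism $H^*_{K'}(\Gamma)\to H^*_{K'}(\Gamma)[u]$. It sends the Euler class of the normal bundle to a polynomial in $u$ with leading coefficient $\pm1$. Hence this Euler class is not a zero divisor in $H^*_{K'}(\Gamma)=H_K^*(\Sigma)$. The Gysin sequence now shows that $H_K^*(O_c)\to H_K^*(O_{c-1})$ is onto for all $c>0$. The lemma follows from \eqref{duality} and Lemma~\ref{kappa}(ii).
\end{proof}

\section{Stable splitting of the space of circles}\label{seccircles}
\subsection{Circles}
For a subspace $W\subseteq V$ let $\gamma_W=\lambda_W\cdot o\in\Omega X$. As above, put $W^\flat=\bigoplus_j(W\cap V_j)$ and let $W^\circ$ be the orthogonal complement of $W^\flat$ in $W$. We call $W$ \emph{reduced} if $W^\flat=0$. The subspace $W^\circ$ is always reduced.

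\begin{lemma}\label{circles}
We have $\gamma_W=\gamma_U$ if and only if $W^\circ=U^\circ$.
\end{lemma}
\begin{proof}
Since $\lambda_W=\lambda_{W^\circ}\lambda_{W^\flat}$ and $\lambda_{W^\flat}\in\Omega K$, we have $\gamma_W=\gamma_{W^\circ}$. Suppose that $W$ and $U$ are reduced and $\gamma_W=\gamma_U$. Then $\lambda_U^{-1}\lambda_W$ takes values in $K$. Its coefficient of $\zeta^{-1}$, which is $P_U(1-P_W)$, therefore preserves every $V_j$. The image of this operator is thus contained in $U^\flat=0$. This gives $U\subseteq W$, and by symmetry $U=W$.
\end{proof}

\begin{definition}
Let $C_m=\{\gamma_W\mid\dim W\le m\}\subset\Omega X$ and $C_{-1}=\emptyset$. We call $C_n$ the \emph{space of circles}.
\end{definition}

These are compact $K$-spaces. By Lemma~\ref{circles}, $C_m$ is obtained from $C_{m-1}$ by attaching $\Gr_m$ along $Z_m$. So there is a cofibre sequence
\begin{equation}\label{cofibre}
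(C_{m-1})_+\longrightarrow(C_m)_+\xrightarrow{\ \pr_m\ }Q_m .
\end{equation}

\subsection{An operator attached to a circle}
The reduced subspace which defines a circle does not depend continuously on the circle. We replace it by an operator which does. Let $h=\sum_jjP_{V_j}$. For a subspace $W$, with $P=P_W$ and $P'=1-P$, set
$$\Theta_W=PhP+P'hP'+\sqrt{-1}\,\bigl(PhP'hP-P'hPhP'\bigr).$$
This operator preserves $W$ and $W^\perp$.

\begin{lemma}\label{theta}
\begin{enumerate}[(i)]
\item The operator $\Theta_W$ depends only on $y=\gamma_W$. The resulting map $y\mapsto\Theta_y$ on $C_n$ is continuous and $K$-equivariant.
\item If $W$ is reduced, then the eigenvalues of $\Theta_W$ have imaginary part $>0$ on $W$ and $\le0$ on $W^\perp$.
\item Every eigenvector of $\Theta_y$ with a real eigenvalue lies in one of the $V_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Hermitian operators $h$, $P_W$ and $P_{W^\circ}$ preserve $W^\flat$ and its orthogonal complement. On $W^\flat$ both $\Theta_W$ and $\Theta_{W^\circ}$ equal $h$, and on the complement $P_W=P_{W^\circ}$. Hence $\Theta_W=\Theta_{W^\circ}$. This proves (i), since $C_n$ is a quotient of $\bigsqcup_m\Gr_m$.

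The imaginary part of $\langle\Theta_Wv,v\rangle$ is $|P'hv|^2$ for $v\in W$ and $-|Phv|^2$ for $v\in W^\perp$. If $v$ is an eigenvector in $W$ or in $W^\perp$ with a real eigenvalue, this number vanishes. Then $\Theta_Wv=hv$, and so $v$ lies in some $V_j$. For reduced $W$ this cannot happen with $v\in W$. Both (ii) and (iii) follow.
\end{proof}

\subsection{The splitting}
The map in the next proposition should be thought of as sending a circle $y$ to the sum of all $m$-dimensional $\Theta_y$-invariant subspaces on which the spectrum lies in the upper half-plane. When an eigenvalue reaches the real axis, such a subspace reaches $Z_m$, which is the base point of $Q_m$.

\begin{prop}\label{transfer}
For every $m$ there is a $K$-equivariant stable map $\rho_m\colon(C_n)_+\to Q_m$ whose restriction to $(C_m)_+$ is equivariantly homotopic to $\pr_m$.
\end{prop}
\begin{proof}
For $m=0$ take the map induced by $C_n\to\mathrm{pt}$, and for $m>r$ there is nothing to prove. Let $1\le m\le r$. All choices below are $K$-invariant.

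\emph{Construction.} Embed $\Gr_m$ by $U\mapsto P_U$ in the Euclidean space $\mathfrak h$ of Hermitian operators on $V$. The tangent space at $U$ is identified with $\Hom(U,U^\perp)$ by $\psi\mapsto\psi+\psi^*$. Let $\pi\colon\mathcal N\to\Gr_m$ be a closed tubular neighbourhood of radius $\varepsilon_0$. For $y\in C_n$ and $a\in\mathcal N$, with $U=\pi(a)$, put
$$F(y,a)=(a-P_U)+v(y,U)\in\mathfrak h ,$$
where $v(y,U)$ is the tangent vector corresponding to $(1-P_U)\Theta_yP_U$. The two summands are orthogonal. So $|F|\geq\varepsilon_0$ on the boundary of $\mathcal N$, and $F(y,a)=0$ if and only if $a=P_U$ and $U$ is $\Theta_y$-invariant. Let $\mu(y,a)$ be the smallest imaginary part of an eigenvalue of the operator $P_U\Theta_y|_U$ on $U$. This is a continuous function.

Choose a map $\xi\colon\Gr_m\to Q_m$ which is homotopic to the quotient map relative to $Z_m$, and which takes the value $*$ outside a compact set $B\subset\Gr_m^\circ$. For $0<\varepsilon\le\varepsilon_0$ let $[x]$ denote the class of $x\in\mathfrak h$ in $\mathfrak h/\{|x|\geq\varepsilon\}\simeq S^{\mathfrak h}$. Define
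$$\rho_m(y,a)=\begin{cases}\xi(\pi(a))\wedge[F(y,a)]&\text{if }a\in\mathcal N\text{ and }\mu(y,a)\geq0,\\ *&\text{otherwise.}\end{cases}$$
By Lemma~\ref{theta}(iii), the map $F$ has no zero on the compact set where $\mu=0$ and $\pi(a)\in B$. For small $\varepsilon$ the first formula therefore gives $*$ wherever $\mu=0$. Then $\rho_m$ is a continuous map $(C_n)_+\wedge S^{\mathfrak h}\to Q_m\wedge S^{\mathfrak h}$.

\emph{The zeros over $C_m$.} The restriction of $\rho_m$ to $C_m$ takes the value $*$ outside the compact set
$$\mathcal K=\{(y,a)\in C_m\times\mathcal N\mid\pi(a)\in B,\ \mu(y,a)\geq0\}.$$
Let $(\gamma_W,P_U)\in\mathcal K$ be a zero of $F$, with $W$ reduced. We have just seen that $\mu>0$ there. Lemma~\ref{theta}(ii) gives $U\subseteq W$, and so $U=W$ because $\dim W\le m$.

For $W\in\Gr_m^\circ$, the derivative of $F(\gamma_W,-)$ at $P_W$ is the identity on the normal space, and it is the complex linear map $\psi\mapsto\Theta_W\psi-\psi\Theta_W$ on $\Hom(W,W^\perp)$. By Lemma~\ref{theta}(ii) this last map has no real eigenvalue. Hence
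$$F_t(W,a)=(1-t)F(\gamma_W,a)+t(a-P_W)$$
has invertible derivative in $a$ at its zero $a=P_W$, for all $t\in[0,1]$. Fix a compact neighbourhood $B'$ of $B$ in $\Gr_m^\circ$. By compactness there are $0<\eta\le1$ and $0<\delta<\varepsilon_0$ with
\begin{equation}\label{estimate}
|F_t(W,a)|\geq\eta\,|a-P_W|\qquad\text{for }W\in B',\ |a-P_W|\le\delta,\ t\in[0,1].
\end{equation}
After shrinking $\delta$ we may also assume, for all $W\in\Gr_m$, that
\begin{equation}\label{near}
|a-P_W|\le\delta\text{ and }\pi(a)\in B\quad\Longrightarrow\quad W\in B'\text{ and }\mu(\gamma_W,a)>0 .
\end{equation}

\emph{The homotopy.} The set $\mathcal O=\{(\gamma_W,a)\mid W\in\Gr_m^\circ,\ |a-P_W|<\delta\}$ is open in $C_m\times\mathfrak h$ and contains all zeros of $F$ in $\mathcal K$. Choose $\varepsilon<\eta\delta$ so small that $|F|\geq\varepsilon$ on $\mathcal K\setminus\mathcal O$. By \eqref{near}, the restriction of $\rho_m$ to $C_m$ is then given by $\xi(\pi(a))\wedge[F_0(W,a)]$ on $\mathcal O$ and by $*$ elsewhere. Replace $F_0$ by $F_t$. By \eqref{estimate} and \eqref{near} the resulting maps take the value $*$ outside a fixed compact subset of $\mathcal O$, so they form a homotopy. It ends at $\xi(\pi(a))\wedge[a-P_W]$.

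Next move the argument of $\pi$ linearly from $a$ to $P_W$. This is again a homotopy, by \eqref{near}, and it ends at $\xi(W)\wedge[a-P_W]$. A translation deforms this map to $\xi(W)\wedge[a]$, which is homotopic to the suspension of $\pr_m$.
\end{proof}

\begin{theorem}[Splitting of the space of circles]\label{splitting}
There is a $K$-equivariant stable equivalence $(C_n)_+\simeq\bigvee_{m=0}^rQ_m$. Moreover, for each $m$ there is a $K$-equivariant stable map $\sigma_m\colon Q_m\to(C_m)_+$ with $\pr_m\circ\sigma_m\simeq\operatorname{id}$.
\end{theorem}
\begin{proof}
By \eqref{cofibre}, Proposition~\ref{transfer} and induction on $m$, the map
$$(\rho_0,\ldots,\rho_m)\colon(C_m)_+\to Q_0\vee\cdots\vee Q_m$$
is a stable equivalence. Let $\sigma_m$ be the restriction of its inverse to $Q_m$.
\end{proof}

We also write $\sigma_m$ for the composite map $Q_m\to\Omega X_+$, and for the stable map $Y_m^+\to\cL X_+$ which it induces by \eqref{induce}.

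\section{The homology of the free loop space}\label{secmain}
\subsection{Main theorem}
A monomial $b\in\mathcal B_m$ of degree $|b|$ is a morphism $\one[|b|]\to C(\Omega G)$ in $\cD$. Together with the action of $\Omega G$ on $\Omega X$ it gives a morphism $b\cdot\sigma_m\colon\widetilde C(Q_m)[|b|]\to C(\Omega X)$.

\begin{theorem}\label{fibrewise}
The morphism
$$\Phi=(b\cdot\sigma_m)\colon\ \bigoplus_{m=0}^r\ \bigoplus_{b\in\mathcal B_m}\widetilde C(Q_m)[|b|]\longrightarrow C(\Omega X)$$
is an equivalence in $\cD$. Moreover, $\bar\kappa\colon\Lambda^mN\to M_m$ is an isomorphism for all $m$.
\end{theorem}
\begin{proof}
By Proposition~\ref{based} we may regard $R$ as a submodule of $\cH(\Omega X)$. Let $0\le m\le n$. By \eqref{cofibre} and Lemma~\ref{kirwan}, the module $\cH(C_m)$ is spanned by the images of $\cH(C_{m-1})$ and $\cH(\Gr_m)$. Lemma~\ref{kappa}(i) and induction show that $\cH(C_m)$ maps into $R_{\le m}$. For $\omega\in\Lambda^mD$, the classes $\sigma_{m*}\bar\kappa(\omega)$ and $\gamma_*\kappa(\omega)$ in $\cH(C_m)$ have the same image under $\pr_m$. Their difference thus comes from $C_{m-1}$, and so
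\begin{equation}\label{leading}
\sigma_{m*}\bar\kappa(\omega)\equiv\iota_m(\omega)\pmod{R_{\le m-1}} .
\end{equation}
This includes the case $m>r$, in which $M_m=0$.

We obtain a map of graded $S$-modules
$$\phi\colon\bigoplus_{m}\bigoplus_{b\in\mathcal B_m}M_m[|b|]\longrightarrow R$$
which sends the summand indexed by $(m,b)$ into $R_{\le e}$, where $e-m$ is the length of $b$. Consider the associated graded map $\phi_e$, using \eqref{grR}. For $e=0$ it is the identity of $S$. For $e\geq1$ we have maps
\begin{equation}\label{graded}
\bigoplus_{m=1}^e(\Lambda^mN)^{\oplus\binom{e-1}{m-1}}\xrightarrow{\ \bar\kappa\ }\bigoplus_{m=1}^eM_m^{\oplus\binom{e-1}{m-1}}\xrightarrow{\ \phi_e\ }\Sym^eN ,
\end{equation}
where the terms with $m>n$ are zero. The first map is onto by Lemma~\ref{kirwan}. The composite is onto by \eqref{leading} and Lemma~\ref{span}. By Theorem~\ref{hermite} its source and target are isomorphic finitely generated $S$-modules, and a surjective endomorphism of such a module is bijective. So both maps in \eqref{graded} are isomorphisms. This proves the second assertion, and shows that $\phi$ is an isomorphism.

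Since $r<n$, the monomials in $\mathcal B_m$ for $m\le r$ involve only variables of positive degree. There are thus only finitely many of them below any given degree, and the direct sum in the source of $\Phi$ is also a product. By Lemmas~\ref{basics}(i) and~\ref{completion}, the map $\cH(\Phi)$ is the completion of $\phi$. It is therefore an isomorphism, and the cofibre of $\Phi$ vanishes by Lemma~\ref{basics}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Apply the functor $\operatorname{Ind}=C(G)\otimes_{C(K)}-$ to $\Phi$. By \eqref{induce} we obtain an equivalence
$$\bigoplus_{m=0}^r\bigoplus_{b\in\mathcal B_m}\widetilde C(Y_m^+)[|b|]\simeq C(\cL X).$$
It remains to identify its components. The classes $b_i$ are defined over $H^*(BG)$, so each $b\colon\one[|b|]\to C(\Omega G)$ is the restriction of a $G$-equivariant morphism. For a complex $T$ with $G$-action there is a natural equivalence $\operatorname{Ind}(T\otimes M)\simeq T\otimes\operatorname{Ind}M$. For $T=C(\Omega G)$ and $M=C(\Omega X)$ it is induced by
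$$G\times_K(\Omega G\times\Omega X)\to\Omega G\times\cL X,\qquad[g,(f,\gamma)]\mapsto(gfg^{-1},g\gamma),$$
and this map turns the action on $\Omega X$ into the pointwise action on $\cL X$. Hence the component indexed by $(m,b)$ is $\sigma_{m*}$ followed by multiplication with the underlying homology class of $b$. That class is the corresponding monomial in the $\beta_i$. This proves the first statement.

The maps $\lambda\colon\mP^i\to\Omega G$ lift the $\beta_i$ to $MU_*(\Omega G)$. The monomials in these lifts and the stable maps $\sigma_m$ define a morphism of $MU$-modules
$$\bigvee_{m=0}^r\bigvee_{b\in\mathcal B_m}\Sigma^{|b|}MU\wedge Y_m^+\longrightarrow MU\wedge\cL X_+ .$$
By the first statement, its cofibre is killed by $H\mZ\wedge_{MU}-$. The cofibre is bounded below, and this functor preserves the lowest non-zero homotopy group. So the morphism is an equivalence, and we may apply $\mathcal E\wedge_{MU}-$.
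\end{proof}

\subsection{Betti numbers and torsion}
For $0\le m\le n$ let $h_m(q)=\sum_i\operatorname{rk}(M_m)_{2i}\,q^i$. This is a Laurent series in $q^{-1}$.

\begin{lemma}\label{hilbert}
For $k=n-m$ we have $h_m(q)\prod_{i=1}^k(1-q^{-i})=q^{\nu-k^2}T_k(q)$.
\end{lemma}
\begin{proof}
We compute the Hilbert series of $\Sym N$, with a variable $u$ recording the symmetric power, in two ways. The isomorphisms $\phi_e$ and the resolutions \eqref{strand} give
$$\sum_{m=0}^n\frac{u^mh_m(q)}{\prod_{i=n-m}^{n-1}(1-uq^i)}=h_0(q)\,\frac{\prod_j\prod_{i=0}^{d_j-1}(1-uq^i)}{\prod_{i=0}^{n-1}(1-uq^i)} .$$
Clear denominators, substitute $u=q^{-l}$ for an integer $l\geq0$, and multiply by $q^{ln}$. With $g_k=q^{k^2}\prod_{i=1}^k(1-q^{-i})$ we have $\prod_{i=0}^{k-1}(q^l-q^i)=g_k{l\brack k}$. Since $M_0=S$, we also have $h_0\prod_jg_{d_j}=q^\nu$. The identity becomes
$$\sum_{k=0}^ng_kh_{n-k}{l\brack k}=q^\nu\prod_j{l\brack d_j}\qquad(l\geq0).$$
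Now $q$-binomial inversion gives $g_kh_{n-k}=q^\nu T_k$.
\end{proof}

\begin{prop}\label{betti}
Let $\Bbbk$ be a field of characteristic $0$ or $p>n$. Let $0\le m\le r$ and $k=n-m$. Then
$$\sum_i\dim H_i^{\BM}(Y_m;\Bbbk)\,t^i=t^{\nu-k^2}\,T_k(t^2)\prod_{i=k}^{n-1}(1+t^{2i+1}).$$
\end{prop}
\begin{proof}
By Theorems~\ref{fibrewise} and~\ref{hermite}, $M_m$ is a direct summand of $\Sym^mN$. Lemma~\ref{regular}(i) shows that it is torsion-free over $\mZ$, and that the ring
$$M=\Bbbk\otimes M_m=H_K^*(\Gr_m^\circ;\Bbbk)$$
has projective dimension at most $m$ over $\Bbbk\otimes S$. Its depth is thus at least $k$.

Write $c_i=c_i(V)$, and let $\tau_i\in S$ be the $i$-th power sum of the roots of $\chi$. By Newton's identities, $(c_1,\ldots,c_i)=(\tau_1,\ldots,\tau_i)$ in $\Bbbk\otimes S$ for $i\le n$. On the support of $M$ the polynomial $\chi$ has at most $k$ distinct roots, by Lemma~\ref{regular}(ii), and their multiplicities are non-zero in $\Bbbk$. By the Vandermonde determinant, $\tau_1=\cdots=\tau_k=0$ then forces $\chi=z^n$. So $M/(c_1,\ldots,c_k)$ is finite-dimensional. It follows that $M$ is Cohen--Macaulay of dimension $k$ and that $c_1,\ldots,c_k$ is a regular sequence on $M$.

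Over $\Gr_m^\circ$, every $V_j$ embeds in the tautological quotient bundle $\mathcal Q$, which has rank $k$. Hence every $\chi_j$ divides $\chi_{\mathcal Q}$ in $M[z]$. For $i>k$, taking the trace of $z^{i-k}\chi_{\mathcal Q}(z)$ on $\bigoplus_jM[z]/(\chi_j)$ gives
$$\tau_i+c_1(\mathcal Q)\tau_{i-1}+\cdots+c_k(\mathcal Q)\tau_{i-k}=0 .$$
Therefore $c_{k+1},\ldots,c_n$ vanish in $\overline M=M/(c_1,\ldots,c_k)$.

Up to homotopy, $Y_m$ is the frame bundle of $V$ over $EK\times_K\Gr_m^\circ$. The Leray--Serre spectral sequence of this bundle starts with $M\otimes\Lambda(\theta_1,\ldots,\theta_n)$, where $\theta_i$ has degree $2i-1$ and transgresses to $c_i$. After the first $k$ transgressions it is $\overline M\otimes\Lambda(\theta_{k+1},\ldots,\theta_n)$. The remaining transgressions are zero, and so by multiplicativity there are no further differentials. The manifold $Y_m$ is oriented and has dimension $n^2-\nu+2mk$. By Poincar\'e duality and \eqref{duality}, the series in question equals
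$$t^{n^2-\nu}\,h_m(t^2)\prod_{i=1}^k(1-t^{-2i})\prod_{i=k+1}^n(1+t^{1-2i}).$$
Now apply Lemma~\ref{hilbert} and use $\sum_{i=k+1}^n(2i-1)=n^2-k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The group $\bigoplus_mH_*^{\BM}(Y_m)$ is finitely generated. By Proposition~\ref{betti} it has no $p$-torsion for $p>n$, so its torsion subgroup is annihilated by a power of $n!$. Both assertions now follow from Theorem~\ref{mainA} and Proposition~\ref{betti}.
\end{proof}

\section{Examples}\label{secex}
\subsection{Grassmannians}
Let $s=2$. A point of $\Gr_m^\circ$ is the graph of an isomorphism between $m$-dimensional subspaces of $V_1$ and $V_2$. By polar decomposition, $Y_m$ is an oriented vector bundle of rank $m^2$ over $U(n)/K_m$, where $K_m=U(d_1-m)\times U(m)\times U(d_2-m)$ and $U(m)$ is embedded diagonally. Hence
$$H_*(\cL X)\cong\bigoplus_{m=0}^{\min(d_1,d_2)}\mZ[\beta_{n-m},\ldots,\beta_{n-1}]\otimes H_{*-m^2}(U(n)/K_m).$$
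This may be compared with the sum over all partitions with at most $\min(d_1,d_2)$ parts in \cite{Wa}. For projective space, $U(n)/K_1$ is the unit tangent bundle, and we recover the computation of \cite{Zi}.

\subsection{Complete flags}
Let all $d_j=1$. Then $\Gr_{n-1}^\circ$ consists of the hyperplanes whose equation has no vanishing coefficient. So $Y_{n-1}\cong PU(n)\times\mathbb R^{n-1}$, and we obtain the following.

\begin{corollary}
For the complete flag manifold $X$ of $\mC^n$, the graded group
$$\mZ[\beta_1,\ldots,\beta_{n-1}]\otimes H_{*-n+1}(PU(n))$$
is a direct summand of $H_*(\cL X)$.
\end{corollary}

Since $H_1(PU(n))=\mZ/n$, every prime divisor of $n$ occurs as a torsion prime. In particular the bound on the torsion primes in Theorem~\ref{mainB} is attained when $n$ is prime.

\subsection{The flag manifold of $\mC^3$}
Here $Y_0=X$ and $Y_2=PU(3)\times\mathbb R^2$, while $Y_1$ is the complement of three disjoint sections of $X\times\mP^2\to X$. Let $y_1,y_2,y_3$ be the first Chern classes of the tautological lines. By Poincar\'e duality, the odd and the even Borel--Moore homology of $Y_1$ are the kernel and the cokernel of
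$$H^*(X)^3\to H^*(X)^3,\qquad(f_1,f_2,f_3)\mapsto\Bigl(\sum_jf_j,\ \sum_jf_jy_j,\ \sum_jf_jy_j^2\Bigr).$$
A short calculation, together with the known homology of $PU(3)$, gives the following groups $H_i^{\BM}(Y_m)$, where $\mZ_3=\mZ/3$.
{\small
$$\begin{array}{c|ccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10\\ \hline
Y_0&\mZ&0&\mZ^2&0&\mZ^2&0&\mZ&0&0&0&0\\
Y_1&0&\mZ^2&0&\mZ^3&\mZ_3^2&\mZ&\mZ^2\oplus\mZ_3&0&\mZ^3&0&\mZ\\
Y_2&0&0&\mZ&\mZ_3&0&\mZ\oplus\mZ_3&\mZ_3&\mZ&\mZ_3&0&\mZ
\end{array}$$}
To obtain $H_*(\cL X)$, tensor the second row with $\mZ[\beta_2]$ and the third row with $\mZ[\beta_1,\beta_2]$, and add the three rows. Every non-zero torsion class has order $3$, as in \cite{Bu}, \cite{BG1}. The number of summands $\mZ/3$ in each degree has generating function
$$\frac{2t^4+t^6}{1-t^4}+\frac{t^3(1+t^2)(1+t^3)}{(1-t^2)(1-t^4)} .$$

\end{document}
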